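\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dinv}{\operatorname{dinv}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Lat}{\mathcal L_{n,n}}
\newcommand{\Bal}{\mathcal B_n}
\newcommand{\Hyp}{\mathfrak H_n}
\newcommand{\Wor}{\mathcal W_n}
\newcommand{\ib}{\bar\imath}
\newcommand{\jb}{\bar\jmath}

\title{A short proof for the zeta map of type $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sulzgruber and Thiel showed that their type $C$ zeta map is a bijection
from vertically labelled lattice paths to diagonally labelled ballot paths
that turns $\dinv'$ into $\area'$. We give a short, self-contained proof.
It rests on one lemma, which identifies the step following each East step
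of the image. This lemma matches the two labelling conditions and also
yields an explicit inverse.
\end{abstract}

\section{Introduction and Motivation}

The Hilbert series of diagonal harmonics counts parking functions by the
statistics $\dinv'$ and $\area$, as conjectured by Haglund and Loehr
\cite{HL} and proved by Carlsson and Mellit \cite{CM}. The zeta map of
\cite{HL} rewrites this count in terms of diagonally labelled Dyck paths,
where $\dinv'$ becomes the statistic $\area'$.

In the language of root systems, the two families model the finite torus and
the Shi regions of type $A$. Sulzgruber and Thiel \cite{ST15} found the
corresponding paths, statistics and zeta map in type $C$. Their main theorem
\cite[Theorem~4.2]{ST15}, which is Theorem~\ref{thm:main} below, says that
this map is again a bijection taking $\dinv'$ to $\area'$. Proofs appeared
in \cite{ST18}. There the map is identified, using affine permutations, with
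the uniform zeta map of Thiel \cite{Thiel}, whose bijectivity rests on the
minimal alcoves of Shi regions and on the Anderson map. The statistics are
treated separately. A more combinatorial route is indicated in \cite{ST15}
(see also \cite[Section~4]{ST18}). It inverts the unlabelled map by a bounce
path, and needs in addition a correspondence between rises and valleys,
modelled on \cite[Section~5.2]{ALW16}.

The proof given here uses neither affine Weyl groups nor bounce paths, and it
does not assume the theorem in type $A$. We extend the area vector
antisymmetrically and add a row $0$. The two reading directions in the zeta
map then become one, the five terms of $\dinv'$ become one count of pairs, and
the conditions on the first and last steps become an ordinary rise and an
ordinary valley. After that, Lemma~\ref{lem:next}, whose proof takes a few
lines, gives both the inverse map and the correspondence between rises and
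valleys. The only fact we quote is the count of ballot paths by the
reflection principle.

Several ingredients have precedents. Unfolding a signed object into a
symmetric one is standard \cite[Chapter~8]{BB}. Our heights are a version of
the ranks used for parking functions \cite{GMV} and for sweep maps
\cite{ALW15}, including the type $C$ sweep map of \cite{ST15}. Reading a path
from a set of reals merged with its unit translate comes from unit interval
orders \cite{CG}, which were linked to the type $A$ zeta map by G\'elinas,
Segovia and Thomas \cite{GST} and by Fang \cite{Fang}. In type $A$,
Lemma~\ref{lem:next} has a relative in \cite[Lemma~3.3]{Fang}, and inverses by
insertion were given by Pons \cite{Pons} and in \cite[Algorithm~3.1]{GST}. We
also recall a tree model for the type $C$ map being announced in a talk of
Fang on joint work with M\"uhle and Novelli; we know of no written account and
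do not use it.

Section~\ref{sec:defs} collects the definitions from \cite{ST15}.
Section~\ref{sec:zeta} recalls the zeta map, and then states and proves the
theorem.

\section{Definitions and Preliminaries}\label{sec:defs}

Fix $n\ge1$. We write $[m]=\{1,\dots,m\}$, and $\ib=2n+1-i$ for $i\in[2n]$.

\subsection{Lattice paths}

Paths are words in North steps $N$ and East steps $E$. The set $\Lat$ consists
of the paths with $n$ steps of each kind. The set $\Bal$ of \emph{ballot
paths} consists of the paths with $2n$ steps in which no prefix has more East
than North steps. By the reflection principle, exactly
$\binom{2n}{e}-\binom{2n}{e-1}$ ballot paths have $e$ East steps, for
$0\le e\le n$. Summing over $e$ gives
\begin{equation}\label{eq:count}
|\Bal|=\binom{2n}{n}=|\Lat|.
\end{equation}
A path has a \emph{rise} $i$ if another North step comes directly after its
$i$-th North step. It has a \emph{valley} $(p,q)$ if its $q$-th North step
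comes directly after its $p$-th East step.

A path $\pi\in\Lat$ is determined by its \emph{area vector} $(a_1,\dots,a_n)$,
where $i-a_i$ is the number of East steps before the $i$-th North step.
Clearly $-n<a_i\le n$ and
\begin{equation}\label{eq:area}
a_1\le1,\qquad a_{i+1}\le a_i+1\quad(1\le i<n),\qquad a_n\ge0.
\end{equation}
Here $a_1=1$ exactly when $\pi$ starts with $N$, and $a_{i+1}=a_i+1$ exactly
when $i$ is a rise.

\subsection{Vertical labellings and the dinv' statistic}

Let $\Hyp$ be the set of signed permutations, that is, of integer sequences
$\sigma=(\sigma_1,\dots,\sigma_n)$ whose absolute values form a permutation of
$[n]$. A pair $(\pi,\sigma)\in\Lat\times\Hyp$ is \emph{vertically labelled} if
$\sigma_i<\sigma_{i+1}$ for every rise $i$, and $\sigma_1>0$ in case $\pi$
starts with $N$. With $i,j$ ranging over $[n]$, set
\begin{align*}
\dinv'(\pi,\sigma)
={}&\#\{i<j: a_i=a_j,\ \sigma_i<\sigma_j\}
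 +\#\{i<j: a_i=a_j+1,\ \sigma_i>\sigma_j\}\\
&+\#\{i<j: a_i=-a_j,\ \sigma_i<-\sigma_j\}
 +\#\{i<j: a_i=-a_j+1,\ \sigma_i>-\sigma_j\}\\
&+\#\{i: a_i=0,\ \sigma_i<0\}.
\end{align*}

\subsection{Diagonal labellings and the area' statistic}

Let $\Wor$ be the set of words $w=w_1\cdots w_{2n}$ with
$(w_1,\dots,w_n)\in\Hyp$ and $w_{\bar p}=-w_p$. Thus $|\Wor|=|\Hyp|$. A pair
$(\beta,w)\in\Bal\times\Wor$ is \emph{diagonally labelled} if $w_p>w_q$ for
every valley $(p,q)$, and $w_p>0$ in case $\beta$ ends with its $p$-th East
step.

It is convenient to move the labels onto the steps. Give the label $w_p$ to
the $p$-th North step and to the $p$-th East step of $\beta$, whenever these
exist, and append one more North step with label $0$. Call the resulting
labelled word $\beta^+$. Then $(\beta,w)$ is diagonally labelled if and only
if
\begin{equation}\label{eq:D}
\text{the label decreases across every factor $EN$ of $\beta^+$.}\tag{D}
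\end{equation}

A \emph{box} is a pair $(p,q)$ with $1\le p<q\le\bar p$, drawn in column $p$
and row $q$. It lies \emph{below} $\beta$ if $\beta$ has a $q$-th North step
and fewer than $p$ East steps precede that step. The statistic
$\area'(\beta,w)$ counts the boxes $(p,q)$ below $\beta$ with $w_p>w_q$.

\section{The zeta map}\label{sec:zeta}

We define $\zeta(\pi,\sigma)=(\beta,w)$ as in \cite{ST15}, but for all
$(\pi,\sigma)\in\Lat\times\Hyp$, whether vertically labelled or not.

The path $\beta$ is written in rounds $k=n,n-1,\dots,0$. In round $k$, first
scan $a_1,\dots,a_n$, writing $N$ for each $-k$ and $E$ for each $-k-1$. Then
scan $a_n,\dots,a_1$, writing $N$ for each $k$ and $E$ for each $k+1$.
Lemma~\ref{lem:marks} confirms that these rounds produce exactly $2n$ steps.

The word $w_1\cdots w_n$ is written in rounds $k=n,n-1,\dots,1$. In round $k$,
first list the $\sigma_i$ with $a_i=k$ by decreasing $i$. Then list the
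$-\sigma_i$ with $a_i=1-k$ by increasing $i$. The second half of $w$ is given
by $w_{\bar p}=-w_p$. Figure~\ref{fig:zeta} shows our running example.

\begin{theorem}[Sulzgruber and Thiel]\label{thm:main}
The map $\zeta$ restricts to a bijection from the vertically labelled pairs in
$\Lat\times\Hyp$ onto the diagonally labelled pairs in $\Bal\times\Wor$, and
$\dinv'(\pi,\sigma)=\area'(\zeta(\pi,\sigma))$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
\begin{scope}[yshift=2cm]
 \draw[gray] (0,0) grid (4,4);
 \draw[very thick] (0,0)--(0,1)--(1,1)--(1,2)--(4,2)--(4,4);
 \draw (-.5,.5) node{$2$} (.5,1.5) node{$-3$}
       (3.5,2.5) node{$-4$} (3.5,3.5) node{$1$};
 \draw[->,thick] (5.2,2)--node[above]{$\zeta$}(6.8,2);
\end{scope}
\begin{scope}[xshift=8cm]
 \fill[black!15] (0,1) rectangle (1,3) (2,3) rectangle (3,5);
 \foreach \p in {1,...,4} \draw[gray] (\p-1,\p) grid (\p,9-\p);
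 \draw[very thick] (0,0)--(0,3)--(1,3)--(1,5)--(3,5);
 \foreach \p/\lab in {1/4,2/-3,3/2,4/-1,5/1,6/-2,7/3,8/-4}
   \draw (\p-.5,\p-.5) node{$\lab$};
\end{scope}
\end{tikzpicture}
\caption{A labelled path from \cite{ST15}, with $a=(1,1,-1,0)$ and
$\sigma=(2,-3,-4,1)$, and its image. Here $\dinv'=0+1+2+1+0$, and the four
boxes counted by $\area'$ are shaded.}
\label{fig:zeta}
\end{figure}

\subsection{The zeta map via heights}

Fix $(\pi,\sigma)\in\Lat\times\Hyp$ with image $(\beta,w)$. Extend $a$ and
$\sigma$ to the \emph{rows} $0,1,\dots,2n$ by
\[
a_0=\sigma_0=0,\qquad a_{\ib}=-a_i,\qquad \sigma_{\ib}=-\sigma_i
\qquad(i\in[n]).
\]
Call $i\in[2n]$ \emph{tight} if $a_i=a_{i-1}+1$.

\begin{lemma}\label{lem:unfold}
We have $a_i\le a_{i-1}+1$ for all $i\in[2n]$. The pair $(\pi,\sigma)$ is
vertically labelled if and only if
\begin{equation}\label{eq:V}
\sigma_i>\sigma_{i-1}\text{ for every tight $i\in[2n]$ with $a_i\ge1$.}\tag{V}
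\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:area} the inequality holds for $i\le n$, and it holds strictly
for $i=n+1$. The remaining indices are $i'=2n+2-i$ with $2\le i\le n$, and the
differences $a_i-a_{i-1}$ and $\sigma_i-\sigma_{i-1}$ do not change when $i$
is replaced by $i'$. This proves the first claim.

By definition, $(\pi,\sigma)$ is vertically labelled if and only if
$\sigma_i>\sigma_{i-1}$ for all tight $i\le n$. If $1$ is tight then $a_1=1$.
The other tight indices come in pairs $i,i'$ that impose the same condition.
Since $a_{i'}=-a_{i-1}=1-a_i$, exactly one index of each pair occurs in
\eqref{eq:V}.
\end{proof}

Define the \emph{height} of row $i$ by
\[
x_i=a_i+\frac{i}{2n+1}\qquad(0\le i\le 2n).
\]
On a vertical real line, place a \emph{mark} $N_i$ at $x_i$ and a mark $E_i$
at $x_i-1$, both with label $\sigma_i$. In other words, for $k\in\mathbb Z$
and $0\le i\le2n$,
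\begin{equation}\label{eq:point}
\text{the point }k+\frac{i}{2n+1}\text{ carries }
\begin{cases}
N_i&\text{if }a_i=k,\\
E_i&\text{if }a_i=k+1,\\
\text{no mark}&\text{otherwise.}
\end{cases}
\end{equation}
List the rows in $[2n]$ by decreasing height as $r_1,\dots,r_{2n}$. Since
$x_{\ib}=1-x_i$, we have $r_{\bar p}=\overline{r_p}$.

\begin{lemma}\label{lem:marks}
We have $\beta\in\Bal$ and $w_p=\sigma_{r_p}$ for all $p\in[2n]$. The marks in
$[0,\infty)$, read downwards, spell the labelled word $\beta^+$.
\end{lemma}

\begin{proof}
By \eqref{eq:point}, descending through the interval $(k,k+1)$ amounts to
scanning
\[
(a_{2n},\dots,a_1)=(-a_1,\dots,-a_n,a_n,\dots,a_1)
\]
and writing $N$ for each $k$ and $E$ for each $k+1$. This is round $k$ for
$\beta$, so the marks in $(0,\infty)$ spell $\beta$. For $i\in[2n]$ the marks
$N_i$ and $E_{\ib}$ lie at $x_i\ne0$ and $-x_i$, so exactly one of them is
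read. Thus $\beta$ has $2n$ steps. It is a ballot path because each $N_i$ lies
above $E_i$.

The rows $r_1,\dots,r_n$ are those of height greater than $\frac12$.
Descending through $(k-\frac12,k+\frac12)$, we first meet the heights $x_i$
with $i\le n$ and $a_i=k$, by decreasing $i$. We then meet the heights
$x_{\ib}$ with $i\le n$ and $a_i=1-k$, by increasing $i$. This is round $k$
for $w$. Hence $w_p=\sigma_{r_p}$ for $p\le n$, and by symmetry for all $p$.

Finally, the $p$-th North and East steps of $\beta$, when they exist, are
$N_{r_p}$ and $E_{r_p}$, which have label $w_p$. The mark at $0$ is $N_0$,
which has label $0$.
\end{proof}

From now on we identify the steps of $\beta^+$ with their marks. The East
steps are the $E_i$ with $a_i\ge1$. In the running example,
\[
\begin{array}{c|rrrrrrrrr}
i&0&1&2&3&4&5&6&7&8\\\hline
\sigma_i&0&2&-3&-4&1&-1&4&3&-2\\
a_i&0&1&1&-1&0&0&1&-1&-1\\
9x_i&0&10&11&-6&4&5&15&-2&-1
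\end{array}
\]
and $\beta^+=N_6N_2N_1E_6N_5N_4E_2E_1N_0$.

\subsection{The step after an East step}

The next lemma says that the step after $E_i$ belongs to the nearest earlier
row of smaller height.

\begin{lemma}\label{lem:next}
Let $a_i\ge1$, and let $j$ be the largest row with $j<i$ and $x_j<x_i$.
\begin{enumerate}
\item[(a)] If $i$ is tight, then $j=i-1$, $a_j=a_i-1$, and the step after
$E_i$ in $\beta^+$ is $N_j$.
\item[(b)] Otherwise $a_j=a_i$, and the step after $E_i$ in $\beta^+$ is $E_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $l<i$ the inequality $x_l<x_i$ is equivalent to $a_l\le a_i$. So $j$
exists because $a_0=0$, and $a_l>a_i$ for $j<l<i$. If $i$ is tight, then
$j=i-1$ and $a_j=a_i-1$. Conversely, if $a_j<a_i$, then
Lemma~\ref{lem:unfold} gives
\[
a_i\le a_{j+1}\le a_j+1\le a_i,
\]
so $j+1=i$ and $i$ is tight. Hence $a_j=a_i$ in case (b).

Now descend from $E_i$ through the points $a_i-1+\frac{l}{2n+1}\ge0$ for
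$l=i-1,\dots,j$. By \eqref{eq:point}, those with $l>j$ carry no mark, and the
last one carries $N_j$ in case (a) and $E_j$ in case (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{The labelling conditions.}
By Lemma~\ref{lem:next}, the factors $EN$ of $\beta^+$ are exactly the
$E_iN_{i-1}$ with $i$ tight and $a_i\ge1$. Their labels are $\sigma_i$ and
$\sigma_{i-1}$, so \eqref{eq:V} and \eqref{eq:D} are the same inequalities.
Thus $(\pi,\sigma)$ is vertically labelled if and only if $(\beta,w)$ is
diagonally labelled.

\paragraph{The inverse.}
For the first claim of the theorem it now suffices to show that
$\zeta:\Lat\times\Hyp\to\Bal\times\Wor$ is a bijection. By \eqref{eq:count},
we need only recover $(\pi,\sigma)$ from $(\beta,w)$.

Let $\beta$ have $e$ East steps, so that $r_1,\dots,r_e$ are the rows with
$a_i\ge1$. For $0\le p\le e$, let $u_p$ be the sequence obtained from
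\[
(\sigma_0,a_0),(\sigma_1,a_1),\dots,(\sigma_{2n},a_{2n})
\]
by deleting the entries with labels $\pm w_1,\dots,\pm w_p$. Only the rows with
$a_i=0$ remain in $u_e$, and their heights increase with $i$. Therefore
\[
u_e=(0,0),(w_{2n-e},0),\dots,(w_{e+1},0),
\]
which is determined by $(\beta,w)$.

Now let $p\in[e]$ and $i=r_p$, and take $j$ as in Lemma~\ref{lem:next}. The
rows remaining in $u_{p-1}$ are those with height in $[1-x_i,x_i]$. The rows
strictly between $j$ and $i$ are higher than $x_i$, so they have been deleted.
Row $j$ remains, even in $u_p$, because $1-x_i<0\le x_j<x_i$. Hence row $i$
directly follows row $j$ in $u_{p-1}$. By Lemma~\ref{lem:next} and symmetry,
$u_{p-1}$ arises from $u_p$ by the following rule.
\begin{quote}
Let $v$ be the label of the step after the $p$-th East step of $\beta^+$, and
find the entry $(v,c)$ of $u_p$. Put $d=c+1$ if that step is $N$, and $d=c$ if
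it is $E$. Insert $(w_p,d)$ directly after $(v,c)$. Then insert $(-w_p,-d)$
directly before $(-v,-c)$, or at the end if $v=0$.
\end{quote}
The rule uses only $u_p$ and $(\beta,w)$. So $(\beta,w)$ determines $u_0$, and
hence $(\pi,\sigma)$.

\paragraph{The statistics.}
Call $(i,j)\in[2n]^2$ \emph{good} if $0<x_i-x_j<1$ and $\sigma_i>\sigma_j$.
The involution $(i,j)\mapsto(\jb,\ib)$ preserves good pairs. We show that both
statistics count its orbits on them.

Each orbit contains exactly one pair with $i+j\le2n+1$. For $i<j$, the
definition of the heights gives
\begin{align*}
(j,i)\text{ is good}&\iff a_i=a_j\text{ and }\sigma_i<\sigma_j,\\
(i,j)\text{ is good}&\iff a_i=a_j+1\text{ and }\sigma_i>\sigma_j.
\end{align*}
We count these over all $i<j$ with $i+j\le2n+1$. The indices $j\le n$ give the
first two terms of $\dinv'$. The indices $j=\bar l$ with $i<l\le n$ give the
third and fourth. The index $j=\ib$ gives the fifth, since $a_i=-a_i+1$ is
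impossible. So there are $\dinv'(\pi,\sigma)$ orbits.

The involution sends $(r_p,r_q)$ to $(r_{\bar q},r_{\bar p})$. So each orbit
also contains exactly one pair $(r_p,r_q)$ with $p+q\le2n+1$. As this pair is
good, $p<q$, and so $(p,q)$ is a box. By Lemma~\ref{lem:marks}, an arbitrary
box $(p,q)$ lies below $\beta$ if and only if $N_{r_q}$ lies above both
$E_{r_p}$ and $0$, that is,
\[
x_{r_q}>x_{r_p}-1\qquad\text{and}\qquad x_{r_q}>0.
\]
The second inequality follows from the first by adding $x_{r_q}\ge1-x_{r_p}$,
which holds because $q\le\bar p$. Hence the box $(p,q)$ is counted by $\area'$
exactly when $(r_p,r_q)$ is good. So there are $\area'(\beta,w)$ orbits.
\qed

\bigskip
In the running example, the third, second and first East steps of $\beta^+$
are followed by an $N$ labelled $0$, an $E$ labelled $2$ and an $N$ labelled
$-1$, respectively. Writing $v_c$ for $(v,c)$, the insertion rule gives
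\begin{align*}
u_3&=0_0,\ 1_0,\ {-1}_0,\\
u_2&=0_0,\ 2_1,\ 1_0,\ {-1}_0,\ {-2}_{-1},\\
u_1&=0_0,\ 2_1,\ {-3}_1,\ 1_0,\ {-1}_0,\ 3_{-1},\ {-2}_{-1},\\
u_0&=0_0,\ 2_1,\ {-3}_1,\ {-4}_{-1},\ 1_0,\ {-1}_0,\ 4_1,\ 3_{-1},\ {-2}_{-1},
\end{align*}
and we recover $\sigma=(2,-3,-4,1)$ and $a=(1,1,-1,0)$.

The proof also contains the unlabelled result \cite[Theorem~4.1]{ST15}. Since
$\beta$ depends only on $\pi$, the map $\pi\mapsto\beta$ is onto $\Bal$, and
hence bijective by \eqref{eq:count}. Omitting the inequalities on labels from
the count of orbits gives $\dinv(\pi)=\area(\beta)$, where $\dinv$ and $\area$
are defined like $\dinv'$ and $\area'$ but without those inequalities.

\end{document}
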